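\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\I}{\mathscr{I}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{\textbf{Where Small Worlds End:\\ Sharp Memory Thresholds and Optimal Ignorance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker uses an automaton with $M$ memory states to learn which of $N$ states of the world is true. I show that $(2+o(1))N\log N/\gamma$ memory states suffice in every environment, where $\gamma$ is the logarithm of the smallest pairwise Hellman--Cover informativeness, and that the constant $2$ cannot be lowered. In symmetric environments I determine, with no restriction on the automaton, how many states an optimal decision maker attends to. For large $M$ the number is asymptotic to $\min\{N,\phi M/\log M\}$ for an explicit $\phi$, and for very noisy signals it is exactly two. With disconfirming signals and a divisibility condition on $M$, the optimal payoff has a closed form. Under the stronger identification assumption of Leung (2020), the loss with a uniform prior is $\exp(-\Theta(M/N))$ for large $M/N$, uniformly in $N$. This strengthens the small-world half of his limit theorem and corrects the big-world half.

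\medskip
\noindent\textbf{Keywords:} Bounded Memory, Finite Automata, Multiple Hypotheses, Ignorance

\noindent\textbf{JEL codes:} D83, D91
\end{abstract}

\section{Introduction}

Savage (1972) reserves Bayesian reasoning for ``small worlds''. Leung (2020) gives the phrase a quantitative meaning. A decision maker (DM) faces $N$ possible states, observes i.i.d.\ signals forever, and summarizes them in one of $M$ memory states. Leung shows that the DM's loss decays exponentially in $M/N$, at a rate that may depend on $N$ and on the signal structure (his Proposition~1). Under a uniform identification assumption, he shows that the loss vanishes when $N=\Theta(M^h)$ with $h<1$ (his Proposition~2). He also shows that scarce memory can make it optimal to ignore states. For symmetric environments, that result requires $M=N$ and compares symmetric automata only (his Proposition~4).

This paper locates the boundary between small and big worlds, and counts the states that are ignored beyond it. Table~\ref{tab} gives an overview.

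\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lcc@{}}
\toprule
 & Memory needed & States learned when\\
 & to learn all states & memory is scarce\\
\midrule
Worst environment with separation $\gamma$ & $\sim 2N\log N/\gamma$ & $\sim\gamma M/(2\log M)$\\
Symmetric environment, likelihood ratio $\I>1$ & $\sim N\log N/(\I-1)$ & $\sim(\I-1)M/\log M$\\
Cauchy--Schwarz distances bounded below & $\Theta(N)$ & $\Theta(M)$\\
\bottomrule
\end{tabular}
\caption{The small/big world boundary at a fixed error probability}\label{tab}
\end{table}

The first result needs no assumption beyond full support and distinct signal distributions. It determines the worst-case memory requirement up to an absolute constant, simultaneously in $N$, the informativeness of signals and the error probability. For large $N$ it gives the exact constant.

The second result concerns the environments of Leung's limit theorem. There the loss vanishes if and only if $M/N\to\infty$. His claim that the loss tends to one when $M$ is proportional to $N$ turns out to be false; this happens only when $M/N\to0$.

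The third group of results concerns ignorance. In Leung's symmetric environment with $M=N$ large, an optimal DM attends to about $(\I-1)N/\log N$ states and learns almost all of them nearly perfectly. He never chooses the remaining actions. Optimality here is among all automata. When signals are disconfirming, I also obtain exact solutions with arbitrarily many states.

Section~\ref{s:lit} reviews related work and Section~\ref{s:model} sets up the model. Section~\ref{s:ex} gives two examples, Section~\ref{s:res} states the results, and Section~\ref{s:con} lists what remains open. All proofs are in the Appendix.

\section{Literature}\label{s:lit}

The closest paper is Leung (2020), whose model I adopt.\footnote{Result numbers refer to the revised version, which treats $N,M\to\infty$ in the main text.} It builds on Hellman and Cover (1970), who solve the case $N=2$, and on Wilson (2014). From Hellman and Cover I take the linear chain, the device of leaving some memory states slowly, and the comparison of flows across a cut. Yakowitz (1974) and Shubert (1974) are early studies of more than two hypotheses, and Berg, Ordentlich and Shayevitz (2024) survey the field. Managoli and Prabhakaran (2026) find the optimal error exponent for two adversarial hypotheses, using transition probabilities that weight the signals, as mine do. I know of no earlier sharp threshold for growing $N$. Caplin, Dean and Leahy (2019) characterize the actions that go unused under rational inattention, where the constraint on the DM is different.

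Several tools come from elsewhere. My lower bounds rest on a perturbation inequality for Markov chains, Lemma~\ref{l:att}. Hitting times are a standard tool for such inequalities (Cho and Meyer, 2000). The bound on their average that I use is the extension of Foster's network theorem in Tetali (1999); I include a proof. My upper bounds combine tests based on runs of signals, as in Berg, Ordentlich and Shayevitz (2020), with decision trees whose branches overlap, an idea used by Indyk (2001) for nearest-neighbor search. The passage from Euclidean separation to one well-spread coordinate is adapted from Mendelson and Vershynin (2003).

\section{Model}\label{s:model}

The state $\omega\in\Omega=\{1,\dots,N\}$, $N\ge2$, is drawn once from a full-support prior $(p^\omega)$. Given $\omega$, signals are i.i.d.\ on a finite set $S$ with probabilities $f^\omega(s)>0$. The distributions $f^\omega$ are distinct. A \emph{mechanism} with $M\ge2$ memory states consists of an initial distribution, a time-invariant and possibly random rule that maps the memory state and the signal to the next memory state, and a decision rule $d$ that assigns an action in $\Omega$ to each memory state. I allow $M<N$.

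Let $\mu^\omega_m$ and $P_{\omega a}$ be the expected long-run frequencies of memory state $m$ and of action $a$ in state $\omega$, and put $U_\omega=P_{\omega\omega}$. The DM earns $1$ for a correct action and $0$ otherwise. His optimal payoff and loss are
\[
U^*_M=\sup\sum_\omega p^\omega U_\omega,\qquad L^*_M=1-U^*_M .
\]
Let $M(\eps)$ be the least $M$ for which some mechanism has $U_\omega\ge1-\eps$ in every state. Such a mechanism also works for general utilities: under any prior it loses at most $\eps$ times the largest payoff difference.

The supremum need not be attained, so I call any limit of matrices $P$ generated with $M$ memory states an \emph{outcome}. Outcomes form a compact set, and optimal outcomes exist. An outcome \emph{ignores} state $a$ if $P_{\omega a}=0$ for all $\omega$, and \emph{attends to} it otherwise. By compactness, every nearly optimal mechanism is close to an optimal outcome. It therefore takes the actions ignored by that outcome with a frequency that vanishes as its payoff approaches $U^*_M$.

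Logarithms are natural. Three parameters describe the signals:
\begin{gather*}
\gamma=\min_{\omega\ne\omega'}\max_{s,s'}\log\frac{f^\omega(s)f^{\omega'}(s')}{f^{\omega'}(s)f^\omega(s')},\\
\kappa=\min_{\omega\neq\omega'}\log\frac{\|f^\omega\|_2\|f^{\omega'}\|_2}{\langle f^\omega,f^{\omega'}\rangle},\qquad
\varsigma=\min_{\omega,\omega',s}\frac{f^\omega(s)}{f^{\omega'}(s)} .
\end{gather*}
I call $\gamma$ the \emph{separation}. For two equally likely states, Hellman and Cover (1970) prove
\begin{equation}\label{e:HC}
L^*_M=\frac1{1+e^{\gamma(M-1)/2}} .
\end{equation}
The Cauchy--Schwarz distance $\kappa$ and the bound $\varsigma$ are the parameters used by Leung.

In the \emph{symmetric environment}, the prior is uniform, $S=\{s^1,\dots,s^N\}$, and
\[
f^\omega(s^\omega)=\frac{\I}{\I+N-1},\qquad f^\omega(s^{a})=\frac1{\I+N-1}\quad(a\ne\omega).
\]
Signals are \emph{confirming} if $\I>1$, which is Leung's case, and \emph{disconfirming} if $0<\I<1$. Here $\gamma=2|\log\I|$ for every $N$, whereas $\kappa\to0$ as $N\to\infty$. Define
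\begin{equation}\label{e:phi}
\phi=\begin{cases}\I-1&\text{if }\I>1,\\ \log(1/\I)&\text{if }\I<1,\end{cases}\qquad
B=\phi\,(M-1),\qquad V_k(b)=\frac{k}{1+(k-1)e^{-b/(k-1)}} .
\end{equation}

\section{Illustrative Examples}\label{s:ex}

\subsection*{Example 1: a small world with $M=4N$}

Let $N$ be a power of two and let the prior be uniform. A signal consists of $N$ independent bits. In state $\omega$, bit $\omega$ equals $1$ with probability $2/3$ and the other bits are fair. Leung offers this signal structure as an instance of his limit assumptions; it has $\varsigma=1/2$ and $\kappa=\log(10/9)$.

The DM halves the set of candidate states repeatedly. To choose between halves $A_+$ and $A_-$, he reacts only to the two signals whose bits are the indicators of $A_+$ and of $A_-$. Under every state in either half, the signal that indicates that half is twice as likely as the other. By Lemma~\ref{l:test}, $h+1$ memory states then make the choice with error below $2^{-h-1}$. Use such a test for each set of size $2^h$, and add one absorbing memory state per action. The total error is below $1/2$, and the memory used is at most
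\[
N+N\sum_{h\ge1}(h+1)2^{-h}=4N .
\]
Leung's Proposition~2(ii) asserts that the loss tends to $1$ along this sequence, so it fails as stated.\footnote{Its proof passes from a property of almost all pairs of states to the same property for all pairs in a set of linear size. That step is not valid.}

\subsection*{Example 2: a big world with $N=M=7$}

Take the symmetric environment with $\I=1/2$. The DM could give each action $a$ one memory state, and leave it for a random other one upon seeing $s^a$. He would be right with probability $1/4$.

Alternatively, he can place the memory states on a line and put actions $1,2,3$ at positions $1,4,7$. Between actions $i$ and $i+1$ he moves right after $s^i$ and left after $s^{i+1}$, and he leaves the three marked positions very slowly. In the limit he is right with probability $4/5$ in states $1,2,3$ and never right in the others. His payoff is $12/35$. Proposition~\ref{p:exact} shows that no mechanism does better, and that every optimal outcome ignores exactly four states.

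\section{Results}\label{s:res}

\subsection{How much memory makes a world small?}

Let $\overline M(N,\gamma,\eps)$ be the supremum of $M(\eps)$ over all environments with $N$ states and separation at least $\gamma$. The signal set may be of any finite size.

\begin{proposition}\label{p:main}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For all $N\ge2$, $\gamma>0$ and $\eps\in(0,1)$,
\[
\max\Big\{N,\;1+\frac{2(N-1)}{\gamma}\log\frac{(N-1)(1-\eps)}{\eps}\Big\}
\le\overline M(N,\gamma,\eps)\le 16N+\frac{1380N}{\gamma}\log\frac N\eps .
\]
\item For fixed $\gamma>0$ and $\eps\in(0,1)$, as $N\to\infty$,
\[
\overline M(N,\gamma,\eps)=(2+o(1))\,\frac{N\log N}{\gamma}.
\]
\item Fix $\gamma>0$. As $M\to\infty$, uniformly in $N$, the infimum of $U^*_M$ over all priors and all environments with $N$ states and separation at least $\gamma$ is
\[
(1+o(1))\min\Big\{1,\;\frac{\gamma M}{2N\log M}\Big\}.
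\]
\end{enumerate}
\end{proposition}

For $\eps\le1/3$, the two sides of (i) differ by at most an absolute factor. The upper bound gives
\[
L^*_M\le N\exp\Big(-\frac{\gamma}{1380}\Big(\frac MN-16\Big)\Big)
\]
in every environment. The rate of decay in $M/N$ is thus controlled by pairwise informativeness alone and does not deteriorate with $N$. Once this bound is below $\min_\omega p^\omega$, no optimal outcome ignores any state.

The mechanism is a decision tree. At each node the DM ranks the remaining candidates by a log-likelihood ratio and tests whether the truth lies above or below a threshold. A clean split can be expensive, because candidates may crowd around every threshold. He therefore lets the candidates near the threshold survive in both branches. A suitable amount of overlap makes the tests cheap and keeps the tree of linear size.

For the lower bound, I show that any mechanism spreads a budget of $M-1$ over the signals, and that the evidence it can hold for a state is limited by the budget spent on the signals relevant to that state. In the symmetric environment each state has its own signal, so states compete for the budget. Each needs about $\log N$ units of log-likelihood to overcome its prior.

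\subsection{When is $M/N$ the right measure?}

The factor $\log N$ disappears when $\kappa$ is bounded away from zero.

\begin{proposition}\label{p:ID}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each $\kappa_0>0$ there is a constant $C$ such that $M(\eps)\le CN\log(e/\eps)$ for all $\eps\in(0,1)$ and all environments with $\kappa\ge\kappa_0$.
\item In any environment, every mechanism satisfies $\frac1N\sum_\omega(1-U_\omega)\ge\frac12\varsigma^{2M/N}$.
\end{enumerate}
Hence, with a uniform prior and $\kappa\ge\kappa_0$, for all $N$ and $M$,
\[
\tfrac12\,\varsigma^{2M/N}\le L^*_M\le e^{1-M/(CN)} .
\]
\end{proposition}

Leung considers sequences of environments indexed by $N$, with memory $M_N$, under the following assumptions. (Limit-NRO): $\varsigma$ is bounded away from zero. (Limit-ID): for each $\eta>0$, $\kappa$ is eventually bounded away from zero on sets of states whose prior probability has lower limit at least $1-\eta$. (Limit-FS): along any subsequence, sets with a non-vanishing fraction of the states have non-vanishing prior probability. (Limit-FS$^+$) adds the converse of (Limit-FS).

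\begin{corollary}\label{c:limit}
Under (Limit-NRO), (Limit-ID) and (Limit-FS), the optimal loss tends to $0$ if and only if $M_N/N\to\infty$. If (Limit-FS$^+$) also holds, it tends to $1$ if and only if $M_N/N\to0$.
\end{corollary}

\subsection{How many states are ignored?}

I now turn to the symmetric environment, with $\phi$, $B$ and $V_k$ as in \eqref{e:phi}. No symmetry is imposed on the mechanism.

\begin{proposition}\label{p:exact}
For all $N,M\ge2$ and $\I\ne1$,
\[
\max_{2\le k\le\min\{N,M\}}V_k\Big((k-1)\Big\lfloor\frac{M-1}{k-1}\Big\rfloor|\log\I|\Big)\;\le\;NU^*_M\;\le\;\max_{2\le k\le\min\{N,M\}}V_k(B).
\]
Suppose that $\I<1$ and that the maximum on the right is attained at some $k$ for which $k-1$ divides $M-1$. Then
\[
U^*_M=\frac kN\cdot\frac1{1+(k-1)\I^{(M-1)/(k-1)}} .
\]
In that case, in every optimal outcome the number of states attended to is a maximizer of the right-hand side, and $U_\omega$ is the same for all of these states.
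\end{proposition}

For $N=2$ the formula is \eqref{e:HC}. In Example~2 we have $B=6\log2$, and the unique maximizer is $k=3$. The next result covers both kinds of signals and has no divisibility condition.

\begin{proposition}\label{p:ign}
Let $k$ be the number of states to which an optimal outcome attends.
\begin{enumerate}[label=(\roman*)]
\item Fix $\I\ne1$. As $M\to\infty$, uniformly in $N$ and over optimal outcomes, both $k$ and $NU^*_M$ equal
\[
(1+o(1))\min\Big\{N,\;\frac{\phi M}{\log M}\Big\}.
\]
\item There is an absolute constant $b_0>0$ such that, whenever $B\le b_0$, every optimal outcome has $k=2$, and $NU^*_M=V_2\big((M-1)|\log\I|\big)$.
\end{enumerate}
\end{proposition}

Leung's Proposition~4 finds ignorance among symmetric mechanisms with $M=N$ when there are many states or when signals are noisy. Proposition~\ref{p:ign} establishes both conclusions among all mechanisms and says how many states are ignored. It also shows that ignorance extends well beyond $M=N$. If $M=o(N\log N)$, almost all states are ignored, even when $N/M\to0$.

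\section{Discussion and Conclusion}\label{s:con}

Whether a world is small depends on how many states a single signal can speak to. If signals can split the candidates into large groups, memory proportional to $N$ is enough. If each signal bears on one state, memory of order $N\log N$ is needed, and a DM with less memory gives up on some states altogether. At a fixed error probability and for large $N$, no environment with the same separation is harder than the symmetric one with disconfirming signals.

Two questions remain open. First, I have not determined the best constant in Proposition~\ref{p:main}(i) when $\eps\to0$ with $N$ fixed. Second, the bounds in Proposition~\ref{p:exact} need not coincide when $\I>1$ or when divisibility fails. Note also that my mechanisms may wait a long time for rare signals, which is costless under the long-run criterion but would matter to an impatient DM.

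\section*{References}
\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Berg, T., O. Ordentlich and O. Shayevitz (2020). Binary hypothesis testing with deterministic finite-memory decision rules. arXiv:2005.07445.
\item Berg, T., O. Ordentlich and O. Shayevitz (2024). Statistical inference with limited memory: A survey. arXiv:2312.15225.
\item Caplin, A., M. Dean and J. Leahy (2019). Rational inattention, optimal consideration sets, and stochastic choice. \emph{Review of Economic Studies} 86.
\item Cho, G. E. and C. D. Meyer (2000). Markov chain sensitivity measured by mean first passage times. \emph{Linear Algebra and its Applications} 316.
\item Hellman, M. E. and T. M. Cover (1970). Learning with finite memory. \emph{Annals of Mathematical Statistics} 41.
\item Indyk, P. (2001). On approximate nearest neighbors under $\ell_\infty$ norm. \emph{Journal of Computer and System Sciences} 63.
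\item Leung, B. T. K. (2020). Learning in a small/big world. arXiv:2009.11917.
\item Managoli, M. A. and V. M. Prabhakaran (2026). Memory constrained adversarial hypothesis testing. arXiv:2605.12063.
\item Mendelson, S. and R. Vershynin (2003). Entropy and the combinatorial dimension. \emph{Inventiones Mathematicae} 152.
\item Savage, L. J. (1972). \emph{The Foundations of Statistics}, 2nd ed. Dover.
\item Shubert, B. O. (1974). Some remarks on the finite-memory $K$-hypotheses problems. Naval Postgraduate School report AD/A-003 893.
\item Tetali, P. (1999). Design of on-line algorithms using hitting times. \emph{SIAM Journal on Computing} 28.
\item Wilson, A. (2014). Bounded memory and biases in information processing. \emph{Econometrica} 82.
\item Yakowitz, S. (1974). Multiple hypothesis testing by finite memory algorithms. \emph{Annals of Statistics} 2.
\end{list}
\endgroup

\appendix
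\numberwithin{equation}{section}
\section{Proofs}

I first collect the lemmas for the lower and upper bounds, and then prove the results in order. Write $x^+=\max\{x,0\}$ and $\log^+x=(\log x)^+$.

\subsection{The memory budget}

Since signals have full support, irreducibility of a mechanism does not depend on the state.

\begin{lemma}\label{l:ops}
Every outcome is a limit of matrices generated by irreducible mechanisms. If $P$ is an outcome and $w_1,\dots,w_N>0$, then $P'_{\omega a}=w_aP_{\omega a}/\sum_bw_bP_{\omega b}$ is an outcome. If $P$ is generated by an irreducible mechanism, so is $P'$.
\end{lemma}

\begin{proof}
Take a mechanism with initial distribution $\pi$, and let $\pi_\eta$ mix $\pi$ with the uniform distribution, giving the latter weight $\eta$. Restart from $\pi_\eta$ with probability $\eta$ in each period. The result is irreducible. If $Q$ is the original transition matrix in some state, the new stationary distribution is $\eta\sum_{t\ge0}(1-\eta)^t\pi_\eta Q^t$. It tends to the Ces\`aro limit of $\pi Q^t$ as $\eta\to0$.

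In an irreducible mechanism, multiply the probability of each move from $m$ to a different memory state by $\min_bw_b/w_{d(m)}$. The balance equations show that the stationary distribution becomes proportional to $w_{d(m)}\mu^\omega_m$. This gives $P'$, and general outcomes follow by continuity.
\end{proof}

The point of the next lemma is that $\nu^+$ and $\nu^-$ do not depend on $f$.

\begin{lemma}\label{l:att}
Fix an irreducible mechanism and a full-support signal distribution $f^0$, with stationary distribution $\mu^0$. There are measures $\nu^+,\nu^-$ on $S$, each of total mass at most $M-1$, with the following property. If a signal distribution $f$ is proportional to $\rho f^0$ for some $\rho:S\to(0,\infty)$, then its stationary distribution $\mu$ satisfies
\[
\log\max_m\frac{\mu_m}{\mu^0_m}\le\sum_s\nu^+(s)\,(\rho(s)-1)^++\sum_s\nu^-(s)\log^+\frac1{\rho(s)} .
\]
\end{lemma}

\begin{proof}
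All expectations are under $f^0$. Let $H_{ij}$ be the expected time to reach $j$ from $i$, with $H_{ii}=0$. Draw $m\sim\mu^0$, an independent signal $s$, and the next memory state $m'$. Define
\[
\nu^+(\bar s)=E[H_{mm'}\mathbf 1\{s=\bar s\}],\qquad \nu^-(\bar s)=E[H_{m'm}\mathbf 1\{s=\bar s\}].
\]

\emph{Step 1: total masses.} The mean return time to $i$ is $1/\mu^0_i$, so
$E[H_{m'm}]=\sum_i\mu^0_i(1/\mu^0_i-1)=M-1$.
Let $Q$ be the transition matrix, let $e_i$ denote the unit vectors, and put
\[
K=\operatorname{diag}(\mu^0)(\mathrm{Id}-Q),\qquad W=\tfrac12(K+K^\top)=\tfrac12E[(e_m-e_{m'})(e_m-e_{m'})^\top].
\]
The matrix $W$ is positive semidefinite, and its range is the space of vectors with zero sum. Let $W^\dagger$ be its pseudoinverse. The equations for hitting and return times give $KH_{\cdot j}=\mu^0-e_j$. So $v=H_{\cdot j}-H_{\cdot i}$ and $x=e_i-e_j$ satisfy $Kv=x$, and
\[
H_{ij}+H_{ji}=x^\top v=v^\top Wv .
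\]
By Cauchy--Schwarz, $(x^\top v)^2\le(x^\top W^\dagger x)(v^\top Wv)$, and hence $H_{ij}+H_{ji}\le x^\top W^\dagger x$. Averaging gives $E[H_{mm'}+H_{m'm}]\le\operatorname{tr}(2WW^\dagger)=2(M-1)$. Thus $E[H_{mm'}]\le M-1$.

\emph{Step 2: one level set.} Let $r_i=\mu_i/\mu^0_i$ and $R=\max_ir_i\ge1$. Fix $t\in(0,R]$. Let $\psi_i$ be the expected time to reach $\{j:r_j\ge t\}$ from $i$, and put $\Delta=\psi_{m'}-\psi_m$. Stationarity under $f^0$ and under $f$ gives
\[
E[\Delta]=0,\qquad E[r_m\rho(s)\Delta]=0 .
\]
Also $E[\Delta\mid m]=-1$ when $r_m<t$, and $E[r_m]=1$. Therefore
\[
E\big[(\min\{r_m,t\}-r_m\rho(s))\Delta\big]=E\big[(\min\{r_m,t\}-t)\Delta\big]=E[(t-r_m)^+]\ge(t-1)^+ .
\]
The strong Markov property gives $-H_{mm'}\le\Delta\le H_{m'm}$, and $\Delta<0$ is possible only if $r_m<t$. Splitting according to the sign of $\Delta$,
\[
(\min\{t,R\}-1)^+\le E\Big[(\min\{r_m,t\}-r_m\rho(s))^+H_{m'm}+r_m(\rho(s)-1)^+\mathbf 1\{r_m<t\}H_{mm'}\Big].
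\]
The right side is nondecreasing in $t$, so this holds for all $t>0$.

\emph{Step 3: integration.} Integrate against $dt/t^2$ on $(0,\infty)$. For $a,b>0$,
\[
\int_0^\infty(\min\{b,t\}-a)^+\frac{dt}{t^2}=\log^+\frac ba,\qquad\int_b^\infty b\,\frac{dt}{t^2}=1 .
\]
Hence $\log R\le E[\log^+(1/\rho(s))H_{m'm}+(\rho(s)-1)^+H_{mm'}]$, as claimed.
\end{proof}

\begin{lemma}\label{l:budget}
Let $P$ be an outcome in the symmetric environment, and let $\mathcal A$ be the set of states it attends to. There is a positive probability vector $(q_a)_{a\in\mathcal A}$ such that the ratios $r_{\omega a}=P_{\omega a}/q_a$ are positive and, with $R_\omega=\max_{a\in\mathcal A}r_{\omega a}\ge1$,
\begin{align}
\sum_{\omega\in\Omega}\log R_\omega&\le B,\label{e:b1}\\
\sum_{\omega\in\Omega}\log(R_\omega/r_{\omega a})&\le B\quad\text{for every }a\in\mathcal A.\label{e:b2}
\end{align}
Moreover, $V=\sum_\omega U_\omega$ satisfies
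\begin{equation}\label{e:VlogV}
V\log V\le\sum_{\omega\in\mathcal A}U_\omega\log R_\omega\le B .
\end{equation}
\end{lemma}

\begin{proof}
Add a fictitious state $0$ with uniform signals and set $q_a=P_{0a}$. Lemma~\ref{l:ops} applies with this extra row. Since $\sum_aq_ar_{\omega a}=1$, we have $R_\omega\ge1$.

Suppose first that $P$ comes from an irreducible mechanism. For state $\omega$, apply Lemma~\ref{l:att} with $\rho(s^\omega)=\I$ and $\rho=1$ elsewhere. Each $r_{\omega a}$ is an average of ratios $\mu^\omega_m/\mu^0_m$. So $\log R_\omega\le\phi\,\nu^+(s^\omega)$ if $\I>1$, and $\log R_\omega\le\phi\,\nu^-(s^\omega)$ if $\I<1$. Summing over $\omega$ gives \eqref{e:b1}. Now reweight as in Lemma~\ref{l:ops}, letting $w_a\to\infty$ with the other weights fixed. Each ratio $r_{\omega b}$ tends to $r_{\omega b}/r_{\omega a}$, so \eqref{e:b1} yields \eqref{e:b2}.

All terms in the two sums are nonnegative, so $e^{-B}\le r_{\omega a}\le e^B$. Along a convergent sequence of irreducible mechanisms, each column therefore either vanishes in all rows, including row $0$, or stays positive in all rows. Dropping the vanishing columns cannot raise $R_\omega$. Hence \eqref{e:b1} and \eqref{e:b2} hold for all outcomes.

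Finally, the log-sum inequality gives $V\log V\le\sum_{\omega\in\mathcal A}U_\omega\log(U_\omega/q_\omega)$. Together with $U_\omega/q_\omega\le R_\omega$, $U_\omega\le1$ and \eqref{e:b1}, this proves \eqref{e:VlogV}.
\end{proof}

\subsection{Decision trees with overlapping branches}

A \emph{score} is a function on $\Omega$ of the form
\[
x(\omega)=\log\frac{G_+(\omega)}{G_-(\omega)},\qquad G_\pm(\omega)=\sum_sg_\pm(s)f^\omega(s),
\]
where $g_+,g_-$ are nonnegative and not identically zero. If $x$ is a score, so is $-x$. By the definition of $\gamma$, any two states differ by at least $\gamma$ in some score.

\begin{lemma}\label{l:test}
Given a score $x$, a number $\theta$ and an integer $\ell\ge1$, there is a test with $\ell$ transient memory states and two exits, $+$ and $-$, whose exit odds are arbitrarily close to $e^{\ell(x(\omega)-\theta)}$ in all states $\omega$.
\end{lemma}

\begin{proof}
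Scale $g_+$ and $g_-$ by a common factor so that $g_++g_-\le1$, and take $\delta>0$ small. Start in memory state $1$. After signal $s$, advance from $i$ to $i+1$ with probability $\delta g_+(s)$, where $\ell+1$ means exit $+$. From $i\ge2$, return to $1$ with probability $g_-(s)$. From $1$, take exit $-$ with probability $\delta^\ell e^{\ell\theta}g_-(s)$. Otherwise stay. As $\delta\to0$, the odds of $+$ against $-$ are
\[
\frac{\delta G_+}{\delta^\ell e^{\ell\theta}G_-}\Big(\frac{\delta G_+}{\delta G_++G_-}\Big)^{\ell-1}\longrightarrow e^{\ell(x(\omega)-\theta)}.\qedhere
\]
\end{proof}

A \emph{split} of $A\subseteq\Omega$ is a pair of proper subsets $A_+,A_-$ with union $A$. It has \emph{margin} $\eta>0$ if some score satisfies $\min_{A\setminus A_-}x-\max_{A\setminus A_+}x\ge\eta$. Given $\alpha,\beta\in(0,1)$, use Lemma~\ref{l:test} with
\begin{equation}\label{e:len}
\ell=\Big\lceil\frac1\eta\log\frac1{\alpha\beta}\Big\rceil,\qquad \theta=\min_{A\setminus A_-}x-\frac1\ell\log\frac1\alpha .
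\end{equation}
Then exit $-$ has probability at most $\alpha$ under states in $A\setminus A_-$, and exit $+$ has probability at most $\beta$ under states in $A\setminus A_+$. Under states in $A_+\cap A_-$, either exit keeps the true state among the candidates.

Splitting repeatedly down to singletons gives a finite tree, which defines a mechanism. Each exit leads to the first memory state of the corresponding child's test. All leaves $\{\omega\}$ lead to a single absorbing memory state with action $\omega$. The memory used is $N$ plus the sum of the lengths \eqref{e:len}. The DM errs in the long run only if some test discards the true state.

Put $\Phi(n)=n-n^{3/4}$.

\begin{lemma}\label{l:cut}
Let a score take the values $x_1\ge\dots\ge x_n$ on $A$, and suppose that $x_j-x_{n+1-j}\ge D>0$ for some $j\le n/2$. Then there are an integer $k\ge j$ and a split with margin $D\sqrt j/(46k^{3/4})$ such that $k\le|A_+|\le n/2$, $|A_-|=n-k$, and
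\begin{equation}\label{e:pot}
\Phi(n)-\Phi(|A_+|)-\Phi(|A_-|)\ge k^{3/4}/15 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\lfloor n/2\rfloor+1$. Since $n+1-h\le h$, we have $(x_j-x_h)+(x_{n+1-h}-x_{n+1-j})\ge D$. Replacing $x$ by $-x$ if needed, assume $x_j-x_h\ge D/2$.

Define $k_0=j$ and $k_{i+1}=k_i+1+\lfloor k_i^{3/4}/4\rfloor$. Then $k_i^{3/4}/4\le k_{i+1}-k_i\le k_i$, so
\[
k_i^{-1/2}-k_{i+1}^{-1/2}\ge\frac{k_{i+1}-k_i}{2k_{i+1}^{3/2}}\ge\frac{k_i^{-3/4}}{23},
\qquad\text{and hence}\qquad\sum_ik_i^{-3/4}\le\frac{23}{\sqrt j}.
\]
The gaps $x_{k_i}-x_{\min\{k_{i+1},h\}}$ with $k_i<h$ add up to at least $D/2$. One of them is therefore at least $D\sqrt j/(46k_i^{3/4})$. For that $i$, put $k=k_i$ and $k'=\min\{k_{i+1},h\}-1$. Let $A_+$ consist of the first $k'$ states and $A_-$ of the last $n-k$. This split has the stated margin and sizes.

Since $n\ge2k$, concavity gives $n^{3/4}-(n-k)^{3/4}\le(2^{3/4}-1)k^{3/4}$. Also $0\le k'-k\le k^{3/4}/4$. The left side of \eqref{e:pot} is thus at least $(7/4-2^{3/4})k^{3/4}\ge k^{3/4}/15$.
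\end{proof}

If every split in a tree with root $\Omega$ comes from Lemma~\ref{l:cut}, then \eqref{e:pot} telescopes to
\begin{equation}\label{e:sum}
\sum_{\text{splits}}k^{3/4}\le15N .
\end{equation}
In particular, there are at most $15N$ splits.

\subsection{Proof of Proposition~\ref{p:main}}

\begin{proof}[Proof of (i)]
For the upper bound, use Lemma~\ref{l:cut} at every node with $j=1$ and $D=\gamma$, and take $\alpha=\beta=\eps/N$. A path has fewer than $N$ splits, so the error is at most $\eps$. By \eqref{e:len} and \eqref{e:sum}, the memory used is at most
\[
N+15N+15N\cdot\frac{46}{\gamma}\cdot2\log\frac N\eps .
\]

For the lower bound, take the symmetric environment with $\I=e^{-\gamma/2}$, so that $B=\gamma(M-1)/2$. If $U_\omega\ge1-\eps$ for all $\omega$, then $\mathcal A=\Omega$ and $M\ge N$. Sum \eqref{e:b2} over $a$ and use $R_\omega\ge r_{\omega\omega}$. The terms in $q$ cancel, and the AM--GM inequality in each row gives
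\[
NB\ge\sum_\omega\sum_{a\ne\omega}\log\frac{P_{\omega\omega}}{P_{\omega a}}\ge N(N-1)\log\frac{(N-1)(1-\eps)}{\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
The lower bound follows from (i). For the upper bound, fix an integer $J\ge16$ and put $\delta=J^{-1/4}$. Implied constants may depend on $J$, $\gamma$ and $\eps$.

\emph{Step 1: the tree.} Call a node with fewer than $2J$ states \emph{final}. By (i), it can be resolved with error $\eps/2$ using $O(1)$ memory states. At a node with $n\ge2J$ states, choose a score with $x_1-x_n\ge\gamma$.
\begin{itemize}
\item If $x_J-x_{n+1-J}\ge\delta\gamma$, apply Lemma~\ref{l:cut} with $j=J$. Call this a \emph{cut}. Its margin is $\gamma/(46\delta k^{3/4})$.
\item Otherwise $x_1-x_J\ge(1-\delta)\gamma/2$, after replacing $x$ by $-x$ if needed. Let $A_+$ consist of the first $J-1$ states and $A_-$ of all but the first. Call this a \emph{peel}. Its margin is $(1-\delta)\gamma/2$.
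\end{itemize}

\emph{Step 2: counting.} Leave out the child $A_+$ of each peel, which is final. Every other final node has at least $J$ states, so $\Phi\ge1$ there. At a peel, $\Phi(n)-\Phi(n-1)\ge1-\delta$. Telescoping gives
\begin{equation}\label{e:count}
(1-\delta)\,\#\{\text{peels}\}+\frac1{15}\sum_{\text{cuts}}k^{3/4}+\#\{\text{other final nodes}\}\le N .
\end{equation}
In particular, the whole tree has $O(N)$ nodes.

\emph{Step 3: errors.} At a non-final node of size $n$, take
\[
\beta_n=\frac{\eps}{2n\log^2(en)},\qquad\alpha_n=\frac{n\beta_n}2 .
\]
Let $E_n=\sum_{i=2}^n\beta_i$. Comparison with an integral gives $E_n\le\eps/2$. We have $\beta_n+E_{n-1}=E_n$ and, as $\beta_i$ decreases, $\alpha_n+E_{\lfloor n/2\rfloor}\le E_n$. Every split has $|A_+|\le n/2$ and $|A_-|\le n-1$. By induction, a true state in a node of size $n$ is discarded before a final node with probability at most $E_n$. The total error is thus at most $\eps$.

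\emph{Step 4: memory.} For $n\le N$ we have $\log(1/(\alpha_n\beta_n))\le(1+o(1))\log N$. By \eqref{e:len} and \eqref{e:count}, the memory used is at most
\[
(1+o(1))\Big(\frac2{(1-\delta)^2}+690\,\delta\Big)\frac{N\log N}\gamma+O(N).
\]
Let $N\to\infty$ and then $J\to\infty$.
\end{proof}

\begin{proof}[Proof of (iii)]
Fix $\eps,\delta\in(0,1)$. By (i) and (ii), $\overline M(n,\gamma,\eps)\le2(1+\delta)n\log n/\gamma+O(1)$ for all $n\ge2$. Let
\[
n=\min\{N,\lfloor(1-\delta)\gamma M/(2\log M)\rfloor\}.
\]
For large $M$, the DM can learn the $n$ most likely states with error $\eps$. This earns at least $(1-\eps)n/N$. Conversely, in the symmetric environment with $\I=e^{-\gamma/2}$, inequality \eqref{e:VlogV} gives $NU^*_M\le(1+o(1))\gamma M/(2\log M)$, and $U^*_M\le1$ always.
\end{proof}

\subsection{Proof of Proposition~\ref{p:ID} and Corollary~\ref{c:limit}}

\begin{proof}[Proof of Proposition~\ref{p:ID}(i)]
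I claim that there is $\delta=\delta(\kappa_0)>0$ such that every set $A$ of $n\ge2$ states has a score and an index $j\le n/2$ with $x_j-x_{n+1-j}\ge\delta\log(en/j)$.

Suppose that this fails for some $\delta<1/2$ and some $A$. Fix a signal $s_0$, put $y_\omega(s)=f^\omega(s)/f^\omega(s_0)$, and let $y(s)$ be a median of $y_\omega(s)$ over $\omega\in A$. For each $s$, the function $\omega\mapsto\log y_\omega(s)$ is a score. So for $j\le n/2$, the $j$-th largest and $j$-th smallest values of $y_\omega(s)$ are within a factor $(en/j)^\delta$ of $y(s)$. Therefore
\[
\frac1n\sum_{\omega\in A}\Big(\frac{y_\omega(s)}{y(s)}-1\Big)^2\le2\int_0^{1/2}\big((e/t)^\delta-1\big)^2dt=:\chi(\delta).
\]
Multiply by $y(s)^2$ and sum over $s$. The two vectors $y_\omega$ nearest to $y$ then both satisfy $\|y_\omega-y\|_2^2\le2\chi(\delta)\|y\|_2^2$. By dominated convergence, $\chi(\delta)\to0$ as $\delta\to0$. For small $\delta$, the angle between the two corresponding vectors $f^\omega$ is at most $2\arcsin\sqrt{2\chi(\delta)}$. This contradicts $\kappa\ge\kappa_0$ once $\delta$ is small enough in terms of $\kappa_0$, which proves the claim.

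Apply Lemma~\ref{l:cut} at every node with this $j$ and $D=\delta\log(en/j)$. Since
\[
\log(en)\le(1+\log j)\log(en/j)\le2\sqrt j\log(en/j),
\]
the margin is at least $\delta\log(en)/(92k^{3/4})$. Take $\alpha=\beta=\eps/n^2$ at a node of size $n$. Sizes fall strictly along a path, so the error is at most $\eps\sum_{n\ge2}n^{-2}<\eps$. Also $\log(1/(\alpha\beta))\le4\log(en)\log(e/\eps)$. Each test thus has length at most $1+368\,\delta^{-1}k^{3/4}\log(e/\eps)$, and \eqref{e:sum} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ID}(ii)]
By Lemma~\ref{l:ops}, assume that the mechanism is irreducible. Fix $\omega$ and put $o_m=\mu^\omega_m/\sum_{\omega'\ne\omega}\mu^{\omega'}_m$. Let $o>o'$ be consecutive values taken by $o_m$. In each state $\omega'$, let $F^{\omega'}>0$ be the stationary flow out of $\{m:o_m\ge o\}$, which equals the flow into this set. Computing the flows in these two ways gives
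\[
\varsigma\,o\sum_{\omega'\ne\omega}F^{\omega'}\le F^\omega\le\varsigma^{-1}o'\sum_{\omega'\ne\omega}F^{\omega'},
\]
so $o\le\varsigma^{-2}o'$. Let $n_\omega$ be the number of memory states with $o_m>1$. Some $o_m$ is at most $1$, so $\max_mo_m\le\varsigma^{-2n_\omega}$. Hence
\[
\sum_{\omega'\ne\omega}P_{\omega'\omega}\ge\varsigma^{2n_\omega}U_\omega\ge\varsigma^{2n_\omega}-(1-U_\omega).
\]
A memory state counts towards $n_\omega$ for at most one $\omega$, so $\sum_\omega n_\omega\le M$. Summing over $\omega$ and using convexity gives $2\sum_\omega(1-U_\omega)\ge N\varsigma^{2M/N}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:limit}]
If $M_N/N\to\infty$, apply Proposition~\ref{p:ID}(i) to the sets in (Limit-ID). The upper limit of the loss is at most $\eta$, for every $\eta>0$. If $M_N/N$ is bounded along a subsequence, then by Proposition~\ref{p:ID}(ii) there is $b>0$ such that every mechanism errs with probability at least $b$ in at least $bN$ states. By (Limit-FS), applied to nearly optimal mechanisms, the loss does not vanish.

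If $M_N/N\to0$, the at most $M_N$ actions used have vanishing prior probability by (Limit-FS$^+$). The loss then tends to $1$. If $M_N/N$ is bounded away from zero along a subsequence, take the sets in (Limit-ID) with $\eta=1/2$. By Proposition~\ref{p:ID}(i), the DM can learn a fixed positive fraction of their members with error $1/2$. Choosing the most likely members gives a payoff bounded away from zero.
\end{proof}

\subsection{Proof of Proposition~\ref{p:exact}}

Inequality \eqref{e:b2} reduces the upper bound to the following finite-dimensional problem.

\begin{lemma}\label{l:alloc}
Fix $B>0$ and an integer $\bar k\ge2$. Choose $k\le\bar k$, positive numbers $q_1,\dots,q_k$, and a nonnegative $k\times k$ matrix $z$ with zero diagonal and column sums at most $B$, to maximize
\[
V=\sum_{i=1}^ku_i,\qquad u_i=\frac{q_i}{\sum_aq_ae^{-z_{ia}}} .
\]
The maximum is $\max_{2\le k\le\bar k}V_k(B)$, and every maximizer has $u_i=V_k(B)/k$ for all $i$.
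\end{lemma}

\begin{proof}
Equal weights $q_i$ and off-diagonal entries $B/(k-1)$ give $V_k(B)$. To see that a maximizer exists, let $q$ range over the closed simplex, where $V$ is continuous, and then delete the indices with $q_i=0$. Since $V_2(B)>1$, every maximizer has $k\ge2$.

\emph{Step 1: first-order conditions.} At a maximizer, put $c_i=u_i^2/q_i$ and $w_i=u_i(1-u_i)$, and order the indices so that $c_1\ge\dots\ge c_k$. For $i\ne a$ let
\[
X_{ia}=\partial V/\partial z_{ia}=c_iq_ae^{-z_{ia}}>0 .
\]
The column constraints bind. By the Kuhn--Tucker conditions, there are $\tau_a>0$ with
\[
z_{ia}=\log^+(c_i/\tau_a),\qquad X_{ia}=q_a\min\{c_i,\tau_a\},\qquad\sum_{i\ne a}\log^+(c_i/\tau_a)=B .
\]
The definition of $u_a$ gives the first equality below, and the condition $\partial V/\partial q_a=0$ gives the second:
\begin{equation}\label{e:flow}
w_a=\sum_{b\ne a}X_{ab}=\sum_{i\ne a}X_{ia}.
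\end{equation}
Consequently,
\begin{equation}\label{e:odds}
\frac{u_a}{1-u_a}=\frac{u_a^2}{w_a}=\frac{c_a}{\sum_{i\ne a}\min\{c_i,\tau_a\}} .
\end{equation}
Let $\tau$ solve $\sum_i\log^+(c_i/\tau)=B$. Then $\tau_1\le\dots\le\tau_k\le\tau<c_1$. Call $i$ \emph{minor} if $c_i\le\tau$; in that case $\tau_i=\tau$. Write $\lambda_a=q_a\tau_a$ and $\Lambda=\sum_a\lambda_a$.

Steps 2--4 show that every maximizer has $z_{ia}>0$ for all $i\ne a$. Suppose not, and take a counterexample with the least $k$. Then $k\ge3$, since for $k=2$ both off-diagonal entries equal $B$. A row with an off-diagonal zero belongs to a minor index.

\emph{Step 2: there is only one minor index.} Suppose that $i$ and $j$ are both minor, so that $z_{ij}=z_{ji}=0$. Merge them into one index $*$, with
\[
q_*=q_i+q_j,\qquad z_{*a}=z_{ia}+z_{ja},\qquad z_{a*}=(q_iz_{ai}+q_jz_{aj})/q_*\qquad(a\ne i,j).
\]
The result is feasible. By convexity of the exponential, no other $u_a$ falls. For $b\in\{i,j,*\}$ we have $u_b=q_b/(q_*+E_b)$, where $E_b=\sum_{a\ne i,j}q_ae^{-z_{ba}}$ and the sum runs over the unmerged indices. Since $E_*\le\min\{E_i,E_j\}$, we get $u_*\ge u_i+u_j$. The inequality is strict unless rows $i$ and $j$ are both zero. Strict inequality contradicts optimality. Equality gives a maximizer with $k-1\ge2$ indices and a zero row, which contradicts the choice of $k$.

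So $k$ is the only minor index. Put $n=k-1\ge2$. The off-diagonal zero lies in row $k$, so $c_k\le\tau_n$.

\emph{Step 3: the other indices are alike.} For $a\le n$ let $\theta_a=\min\{1,c_k/\tau_a\}$. Then $\theta_a\ge\theta:=\theta_n=c_k/\tau_n$. By \eqref{e:flow}, $w_a=\Lambda-\lambda_a=(n-1+\theta_a)\lambda_a$. Hence $\lambda_a=\Lambda/(n+\theta_a)$ and
\begin{equation}\label{e:w}
w_a=\Lambda\,\frac{n-1+\theta_a}{n+\theta_a}\quad(a\le n),\qquad w_k=\sum_{a\le n}\theta_a\lambda_a\ge\Lambda\,\frac{n\theta}{n+\theta}.
\end{equation}
Let $t=\tau/\tau_n$. The equations $\sum_{i\le n}\log(c_i/\tau)=B=\sum_{i<n}\log(c_i/\tau_n)$ give $c_n/\tau=t^{n-1}$. So $t>1$ and $c_n/\tau_n=t^n$. Put $v=t^{(n-1)/2}>1$ and $Z=t^n+n-1+\theta$. By \eqref{e:odds},
\[
u_n=\frac{t^n}{Z},\qquad u_k=\frac\theta{nt+\theta}.
\]
By \eqref{e:w}, $w_k/w_n\ge n\theta/(n-1+\theta)$. Substituting the values of $u_n$ and $u_k$ turns this into
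\begin{equation}\label{e:Z}
Z\ge v(nt+\theta),
\end{equation}
with equality if all $\theta_a$ are equal.

Define $g(y)=ny^{(n+1)/(2n)}-y-(n-1)$. Since $v>1$, inequality \eqref{e:Z} implies $g(t^n)<0$. The function $g$ is concave and $g(1)=0$. Moreover $g(n)>0$, because $n^{(n+1)/(2n)}>2-1/n$: this reads $2^{3/4}>3/2$ for $n=2$ and $3^{2/3}>5/3$ for $n=3$, and it follows from $\sqrt n\ge2$ for $n\ge4$. So $g\ge0$ on $[1,n]$. Therefore $t^n>n\ge n-1+\theta$, that is, $u_n>1/2$.

For $a\le n$, equation \eqref{e:odds} gives $u_a/(1-u_a)=c_a/((n-1)\tau_a+\min\{c_k,\tau_a\})$. If $c_a>c_n$, then $u_a>u_n>1/2$, and so $w_a<w_n$. This contradicts \eqref{e:w}. Thus $c_1=\dots=c_n$. It follows that $\tau_a$, $\theta_a$ and $u_a$ do not depend on $a\le n$, and that \eqref{e:Z} is an equality.

\emph{Step 4: contradiction.} We now have $e^{B/n}=c_n/\tau=v^2$. Using $t^n=tv^2$ and $Z=v(nt+\theta)$,
\[
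V-1=nu_n+u_k-1=\frac{nt(v-1)}{nt+\theta},\qquad V_{n+1}(B)-1=\frac{n(v^2-1)}{v^2+n}.
\]
Since $(v+1)(nt+\theta)=Z+nt+\theta>t(v^2+n)$, we get $V<V_{n+1}(B)=V_k(B)$. This contradicts optimality.

\emph{Step 5: maximizers with positive entries.} Take any maximizer. As all off-diagonal entries are positive, $X_{ia}=\lambda_a$ for $i\ne a$. By \eqref{e:flow}, $w_a=\Lambda-\lambda_a=(k-1)\lambda_a$. So the $\lambda_a$ are equal, and so are the $w_a$. Write $u_i=\sigma(y_i)$ with $\sigma(y)=1/(1+e^{-y})$. Then all $|y_i|$ are equal, and $X_{ia}=w_i/(k-1)$ gives
\[
z_{ia}=y_i+\log(k-1)+\log(q_a/q_i).
\]
Summing over all pairs $i\ne a$,
\begin{equation}\label{e:ybar}
\frac1k\sum_iy_i=\frac B{k-1}-\log(k-1).
\end{equation}
Let $\eta\in\mathbb R^k$ be small with zero sum. Multiply each $q_i$ by $e^{\eta_i/k}$, and add $\eta_i+(\eta_a-\eta_i)/k$ to each $z_{ia}$ with $i\ne a$. This preserves the column sums and changes $y$ to $y+\eta$. So $y$ is a local maximizer of $\sum_i\sigma(y_i)$ on the hyperplane \eqref{e:ybar}.

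Suppose that the $y_i$ are not all equal, so that they take both values $\pm\bar y$ with $\bar y>0$. For $k=2$, \eqref{e:ybar} would give $B=0$. For $k\ge3$, take the direction with entry $k-1$ at one index where $y_i<0$ and entry $-1$ elsewhere. The second derivative in this direction is at least $\sigma''(-\bar y)[(k-1)^2-(k-1)]>0$, which is impossible at a local maximum. Hence the $y_i$ are equal, and \eqref{e:ybar} gives $u_i=V_k(B)/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:exact}]
Given an outcome, take $\mathcal A$, $q$ and $r$ from Lemma~\ref{l:budget}. Note that $|\mathcal A|\le\min\{N,M\}$. For $i,a\in\mathcal A$, put $z_{ia}=\log^+(r_{ii}/r_{ia})$. By \eqref{e:b2}, this is feasible in Lemma~\ref{l:alloc}, and
\[
U_i=\frac{q_i}{\sum_aq_ar_{ia}/r_{ii}}\le u_i .
\]
This proves the upper bound. If the outcome attains that bound, then $(q,z)$ is a maximizer and $U_i=u_i$. So $|\mathcal A|$ maximizes $V_k(B)$, and the $U_i$ are equal on $\mathcal A$.

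For the lower bound, let $\ell=\lfloor(M-1)/(k-1)\rfloor$. Place $(k-1)\ell+1$ memory states on a line. Mark $k$ of them, spaced $\ell$ apart, with actions $1,\dots,k$. If $\I>1$, then between marks $i$ and $i+1$ the DM moves right after $s^{i+1}$ and left after $s^i$. If $\I<1$, the two signals swap roles. Moves out of a mark are made only with probability $\delta\le1/2$.

By detailed balance, the weight of mark $a$ in state $\omega$ is proportional to $f^\omega(s^a)^{\ell}$ if $\I>1$, and to $f^\omega(s^a)^{-\ell}$ if $\I<1$. The unmarked memory states have vanishing weight as $\delta\to0$. Thus $U_\omega\to1/(1+(k-1)e^{-\ell|\log\I|})$ for $\omega\le k$, which gives the lower bound. When $\I<1$ and $k-1$ divides $M-1$, this value equals $V_k(B)/k$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:ign}}

\begin{proof}
Take an optimal outcome, with the notation of Lemma~\ref{l:budget}. Put $V=NU^*_M$, $k=|\mathcal A|$ and $\bar U=\max_\omega U_\omega$.

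\emph{Step 1: every state attended to uses up budget.} By Lemma~\ref{l:ops}, the function $\sum_\omega w_\omega U_\omega/\sum_bw_bP_{\omega b}$ is maximized at $w=(1,\dots,1)$. Differentiating in $w_a$ gives $U_a=\sum_\omega U_\omega P_{\omega a}$. So $r_{aa}=\sum_{\omega\in\mathcal A}U_\omega r_{\omega a}$ for $a\in\mathcal A$. By Jensen's inequality, \eqref{e:VlogV} and \eqref{e:b2},
\[
\log r_{aa}\ge\log V+\frac1V\sum_{\omega\in\mathcal A}U_\omega\Big(\log R_\omega-\log\frac{R_\omega}{r_{\omega a}}\Big)\ge2\log V-\frac{\bar UB}V .
\]
Summing over $a\in\mathcal A$ and using \eqref{e:b1},
\begin{equation}\label{e:k}
k\Big(2\log V-\frac{\bar UB}{V}\Big)\le B .
\end{equation}

\emph{Step 2: part (i).} Fix $\eps\in(0,1)$. I claim that any $n$ states can be learned with error $\eps$ using $(1+o(1))n\log n/\phi$ memory states, uniformly in $N\ge n$. For $\I<1$ this is Proposition~\ref{p:main}(ii), since $\gamma=2\phi$.

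For $\I>1$, fix an integer $g$. While more than $g$ candidates remain, split off a group $A_+$ of $g$ of them and let $A_-$ be the rest. The score $x(\omega)=\log\sum_{a\in A_+}f^\omega(s^a)$ gives margin $\log(1+\phi/g)$. Take $\alpha=\eps/3$ and $\beta=\eps/(3n)$, and resolve each group with error $\eps/3$ by Proposition~\ref{p:main}(i). The total error is at most $\eps$, and the memory used is at most
\[
\frac{n\log n}{g\log(1+\phi/g)}+O(n).
\]
Letting $n\to\infty$ and then $g\to\infty$ proves the claim.

Put $n^*=\phi M/\log M$. As in the proof of Proposition~\ref{p:main}(iii), the claim gives $V\ge(1-o(1))\min\{N,n^*\}$. By \eqref{e:VlogV}, $V\le(1+o(1))n^*$. Also $V\le k\le N$, which settles the case $N\le n^*$. If $N>n^*$, then $V=(1+o(1))n^*$. The bracket in \eqref{e:k} is then at least $(1-o(1))\log M$, so $V\le k\le(1+o(1))n^*$.

\emph{Step 3: part (ii).} Consider any sequence of parameters $(N,M,\I)$ with $B\to0$, and any optimal outcomes. It suffices to show that eventually $k=2$. Since $\phi\le B$, we have $|\log\I|=(1+o(1))\phi$. The lower bound in Proposition~\ref{p:exact}, with two actions, gives
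\begin{equation}\label{e:Vlow}
V\ge V_2\big((M-1)|\log\I|\big)=1+\big(\tfrac12+o(1)\big)B .
\end{equation}
For $\omega\in\mathcal A$, we have $R_\omega\le e^B$ and $r_{\omega\omega}-r_{\omega a}\le R_\omega\log(R_\omega/r_{\omega a})$. Hence
\[
U_\omega-q_\omega=q_\omega\sum_{a\ne\omega}q_a(r_{\omega\omega}-r_{\omega a})\le e^Bq_\omega\sum_{a\ne\omega}q_a\log\frac{R_\omega}{r_{\omega a}} .
\]
As $V>1$, we have $k\ge2$. Let $\bar q=\max_aq_a$. Summing over $\omega$ and using \eqref{e:b2},
\[
V-1\le e^BB\sum_aq_a\max_{\omega\ne a}q_\omega\le2e^BB\,\bar q(1-\bar q).
\]
With \eqref{e:Vlow}, this forces $\bar q\to1/2$. Therefore $\bar U\le e^B\bar q=1/2+o(1)$. The bracket in \eqref{e:k} is then at least $(1/2-o(1))B$, so $k\le2+o(1)$. Hence $k=2$ eventually.

When $k=2$, formula \eqref{e:HC} applied to the two states attended to gives $V\le V_2((M-1)|\log\I|)$. The reverse inequality is in \eqref{e:Vlow}.
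\end{proof}

\end{document}
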